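\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\mx}{\overline{\max}\ }
\newcommand{\cZ}{\mathcal Z}

\title{On edges with equally many crossings in rectilinear drawings of $K_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many edges in a rectilinear drawing of $K_n$ can be crossed exactly $k$ times? Chen and Sol\'e-Pi showed that the answer lies between $\Omega(n)$ and $O(n\sqrt k)$. They conjectured that it is $o(n\sqrt k)$, and suggested that it could be close to linear. We prove their conjecture with a power saving: the answer is $O(nk^{1/2-\epsilon})$ for an absolute constant $\epsilon>0$. For $k\le n/3$ we determine it up to a constant factor, and it is $\Theta(nk^{1/6})$. This formula fails for large $k$, as there are drawings in which $\Omega(n^{5/3})$ edges have the same number of crossings. We also show that the shortest interval of the crossing profile that can hold a constant fraction of all edges has length $\Theta(n)$.
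\end{abstract}

\section{Introduction}

A set of $n$ points in general position in the plane determines a straight-line drawing of the complete graph $K_n$. Much of the research on these drawings concerns the total number of crossings. A finer invariant, introduced by Chen and Sol\'e-Pi~\cite{CS}, is the \textit{crossing profile}, which records for every $k$ the number $e_k$ of edges that are crossed exactly $k$ times.

Chen and Sol\'e-Pi determined the extremal behavior of the partial sums of this sequence. For a single entry they could only show that the maximum lies between $\Omega(n)$ and $O(n\sqrt k)$. The upper bound already holds for the edges with \textit{at most} $k$ crossings, and is tight for them. The situation is like that of the unit distance problem or the $k$-set problem: one needs a reason why a geometric quantity cannot take exactly the same value too often. They conjectured that $e_k=o(n\sqrt k)$, and asked for progress on either bound, singling out the cases where $k$ is fixed and where $k=\Theta(n^2)$. They also asked whether $\Omega(n^2)$ edges can be concentrated in an interval of the profile of length $o(n^2)$.

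We settle the conjecture and the concentration question, and improve both bounds polynomially. Our main results are the following.
\begin{itemize}
\item Every rectilinear drawing of $K_n$ satisfies $e_k=O(nk^{1/2-\epsilon})$ for all $k\ge1$, where $\epsilon>0$ is absolute (Theorem~\ref{thm:main}).
\item For $1\le k\le n/3$, the maximum of $e_k$ is $\Theta(nk^{1/6})$ (Theorem~\ref{thm:small}).
\item For $k$ up to a constant multiple of $n^2$, the maximum of $e_k$ is $\Omega(nk^{1/6}+n^{1/3}k^{2/3})$. At the top of this range, this is $\Omega(n^{5/3})$ (Theorem~\ref{thm:lower}).
\item An interval of length $O(n)$ can hold $\Omega(n^2)$ edges, while an interval of length $o(n)$ cannot (Corollary~\ref{cor:interval}).
\end{itemize}
The constant $\epsilon$ is effective but very small, and the exact order of the maximum remains open when $k$ is much larger than $n$.

\section{Preliminaries and outline of the paper}

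\subsection{Drawings and the crossing profile}

Throughout, $\mathcal D$ is a rectilinear drawing of $K_n$ with vertex set $P$, and $c(e)$ is the number of edges that cross the edge $e$. A small perturbation of $P$ does not change which edges cross. We may therefore assume that the lines spanned by $P$ are non-vertical and have distinct slopes, and that no three edges share an interior point.

\begin{definition}
For integers $k\ge0$ and $L\ge1$, let $e_k(\mathcal D)$ be the number of edges $e$ with $c(e)=k$, and let $e_{k,L}(\mathcal D)$ be the number with $k\le c(e)<k+L$. Their maxima over all rectilinear drawings of $K_n$ are denoted by $\mx e_k(K_n)$ and $\mx e_{k,L}(K_n)$.
\end{definition}

All implied constants are absolute. We write $ab$ for both a segment and the line through it; a point is always above or below the \textit{line}. A \textit{half-integer} is an element of $\mathbb Z+\frac12$.

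\subsection{Previous results}

Uncrossed edges were studied by Ringel~\cite{Ringel}, and edges with at most one crossing by Harborth and Mengersen~\cite{HM}. For general $k$, the following two bounds are the best we know of.

\begin{theorem}[Pach and T\'oth, \cite{PT}]\label{thm:PT}
For $k\ge1$, at most $O(n\sqrt k)$ edges of $\mathcal D$ have $k$ or fewer crossings.
\end{theorem}

\begin{theorem}[Chen and Sol\'e-Pi, \cite{CS}]\label{thm:CS}
For $0\le k\le\lfloor (n-2)^2/4\rfloor$, we have $\mx e_k(K_n)=\Omega(n)$.
\end{theorem}

\subsection{Tools from discrete geometry}

\begin{theorem}[Cutting lemma, \cite{CF,Mat}]\label{thm:cut}
Given $N$ lines and $1<r<N$, the plane can be subdivided into $O(r^2)$ closed, possibly unbounded triangles, the interior of each of which meets at most $N/r$ of the lines.
\end{theorem}

\begin{theorem}[Szemer\'edi--Trotter theorem for curves, see Sz\'ekely \cite{Sz}]\label{thm:ST}
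If any two of $m$ simple curves share at most one point, then the curves have $O(m^{4/3})$ incidences with any $m$ points.
\end{theorem}

\begin{theorem}[Alon and Gy\H ori, \cite{AG}]\label{thm:AG}
The number of directed lines through two points of $P$ that have at most $j$ points of $P$ to their right is $O(n(j+1))$.
\end{theorem}

We also use a standard consequence of Jensen's inequality. In a bipartite graph with parts $A,B$ and $\delta|A||B|$ edges, the number of completely adjacent pairs of tuples in $A^s\times B^s$ is at least
\begin{equation}\label{eq:KST}
\delta^{s^2}|A|^s|B|^s .
\end{equation}

\subsection{A covering lemma}

The next lemma localizes both of our upper bounds. Its proof is an application of the sampling method of Clarkson and Shor~\cite{ClSh}.

\begin{lemma}\label{lem:cover}
Let $k\ge1$, and let $G$ be a set of edges with at most $2k$ crossings each. There are sets $X_1,X_2,\ldots\subseteq P$ with $\sum|X_i|=O(n)$ and $\sum|X_i|^2=O(n\sqrt k)$ such that at least half of the edges of $G$ have both ends in a common $X_i$.
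\end{lemma}

\begin{proof}
Put each point into a set $R$ independently with probability $p=1/(10\sqrt k)$. If $|R|\le2$, take the single set $P$. Otherwise, draw the complete graph on $R$. Its bounded faces are convex, and for each of them we take the set of points of $P$ in its interior. For each vertex $v$ of the convex hull of $R$, we also take the set of points lying strictly outside at least one of the two lines that bound the hull at $v$.

Let $ab\in G$. With probability at least $1-2p-2kp^2\ge0.78$, neither $a$ nor $b$ is in $R$ and no edge spanned by $R$ crosses $ab$. If this happens and $|R|\ge3$, then $ab$ lies in a bounded face, or in an open half-plane that touches the hull at a vertex. In all cases one of our sets contains $a$ and $b$. So half of $G$ is covered with probability at least $0.56$.

By Markov's inequality, it remains to show that the two sums have expectations $O(n)$ and $O(n/p)$. The case $|R|\le2$ has probability at most $3\,\mathbb E[1/(|R|+1)]\le3/(pn)$, so it contributes an acceptable amount. The faces are disjoint, and two points in the same face span a segment that no edge spanned by $R$ crosses. The expected number of such segments is $p^{-2}$ times the expected number of uncrossed edges in the drawing on $R$. By planarity, this is at most $3n/p$. Finally, a directed line with $j$ points to its right carries a counterclockwise hull edge with probability at most $p^2(1-p)^j$. Summing over dyadic ranges of $j$ with Theorem~\ref{thm:AG}, the hull vertices contribute $O(np^2\cdot p^{-2})$ and $O(np^2\cdot p^{-3})$ to the two sums.
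\end{proof}

\subsection{Results and outline of the paper}

When a moving segment sweeps over a vertex, its number of crossings jumps by the difference between the numbers of vertices on its two sides. Between jumps, it obeys a quadrangle inequality. All of our results come from the interplay between these two effects. In Section~\ref{sec:lower} we give two constructions, one without jumps and one in which the jumps cancel the quadrangle inequality on a large scale. In Section~\ref{sec:small} we show that for $k\le n/3$ the jumps can be avoided altogether, which makes the first construction optimal. In Section~\ref{sec:main} we use the fact that jumps come in whole numbers to show that they cannot cancel the quadrangle inequality on small scales, and deduce the power saving. Section~\ref{sec:final} contains open problems.

\section{Constructions with many equally crossed edges}\label{sec:lower}

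\begin{theorem}\label{thm:lower}
There is a constant $c_0>0$ such that for $1\le k\le c_0n^2$,
\[\mx e_k(K_n)=\Omega\big(nk^{1/6}+n^{1/3}k^{2/3}\big).\]
Moreover, $\mx e_{k,L}(K_n)=\Omega(n\sqrt k)$ for some $L=O(\min\{n,k\})$.
\end{theorem}

As in~\cite{CS}, we build blocks of $O(\sqrt k)$ points and then combine many copies. Each block will contain edges $a_ib_j$ whose number of crossings is a function of $i$, plus a function of $j$, plus a function of $i+j$. The first lemma below lets us prescribe the first two functions, and the second lets us adjust the third.

\subsection{Prescribing the crossings near an endpoint}

Let $M$ be a large integer, $R=3M+1$, and $\mu\ge2M+1$. A \textit{rail} of ratio $\mu$ is an affine image of the following multiset of points on the $x$-axis. It has one point at $\mu^i$ for each \textit{index} $i$ with $|i|\le M$, a group of $2M+1$ points at $\mu^{-M-1}$, and a group of $2M+1$ points at $\mu^{M+1}$. The point of index $i$ has $R+i$ points before it and $R-i$ after it.

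\begin{lemma}\label{lem:rail}
Let integers $f_i\in[4.1M^2,4.9M^2]$ be given for $|i|\le M/100$. The points of a rail can be moved vertically by arbitrarily small amounts so that, for each such $i$, exactly $f_i$ segments spanned by the rail pass above the point of index $i$, and none passes through it.
\end{lemma}

\begin{proof}
Heights can be scaled down at the end, so we ignore their size. Give the point of index $i$ the height $\pi(i)$, where $\pi$ is a permutation of the indices. For $h<i<l$, the height of the segment from $h$ to $l$ at $x=\mu^i$ differs from $\pi(h)$ by less than $2M/\mu<1$. Hence $r_i(M-i)$ of these segments pass above $i$, where $r_i=|\{h<i:\pi(h)>\pi(i)\}|$. Every sequence with $0\le r_i\le M+i$ arises from some $\pi$.

Place the last group at distinct heights very close to $w=(\mu^{M+1},-K)$, where $K$ is very large. Its segments to indexed points pass below all intermediate indexed points. Name the points of the first group $p_h$, for $|h|\le M$, and place $p_h$ on the line through $w$ and the point of index $h$. These points are very high, so all $(2M+1)(M-i)$ segments joining them to indices larger than $i$ pass above $i$. The segments from $p_h$ to the last group pass above $i$ if $h>i$ and below $i$ if $h<i$. By moving $p_i$ very slightly, we can make any number $\phi_i\in\{0,\ldots,2M+1\}$ of its segments to the last group pass above $i$, without affecting the other counts.

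The total for index $i$ is $(4M+2+r_i)(M-i)+\phi_i$. This takes every integer value between $(4M+2)(M-i)$ and $(5M+i)(M-i)$, which suffices.
\end{proof}

\subsection{Bending a curve through many lattice points}

For a finite multiset $\cZ$ of positive half-integers, put
\[N(s)=|\{\zeta\in\cZ:\zeta<s\}|,\qquad \Phi(s)=\sum_{\zeta\in\cZ}\max\{s-\zeta,0\}.\]
We write $N',\Phi'$ for the functions associated with $\cZ'$. The next lemma is in the spirit of Jarn\'ik's convex curves through many lattice points~\cite{Jarnik}, and of Valtr's norm with many unit distances~\cite{Valtr}.

\begin{lemma}\label{lem:bend}
Let $J\ge m$ be integers, let $\omega\ge1$, and suppose that $g=(\omega J)^{1/3}$ satisfies $6\omega\le g\le m/2$. Suppose that $\cZ$ meets every half-open subinterval of $(0,m)$ of length $\omega$, and let $E\colon\{0,\ldots,m\}\to\mathbb Z$ satisfy $|E|\le J$. Then we can move elements of $\cZ$ within $(0,m)$ to get a multiset $\cZ'$ of half-integers, and find a function $\varphi\colon\mathbb Z\to\{0,\ldots,2J\}$ and an integer $|\kappa|\le7J$, with the following property. For $\Omega(m^2/g)$ pairs of integers $i,j\ge0$, the sum $s=i+j$ satisfies $s\le m$, $N'(s)=N(s)$, and
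\begin{equation}\label{eq:bend}
E(s)+2\Phi'(s)-2\Phi(s)+\varphi(i)+\varphi(j)=\kappa .
\end{equation}
\end{lemma}

\begin{proof}
Take a prime $q\in(J,2J]$ and independent uniform residues $\theta,\beta$ modulo $q$. For $0\le s\le m$, let $\xi(s)\in\{0,\ldots,q-1\}$ solve $E(s)+2\xi(s)+\theta s\equiv\beta\pmod q$. These variables are uniform and pairwise independent. Put $X=\lfloor g^2/(36\omega)\rfloor\ge1$, and call $s$ \textit{eligible} if $\xi(s)<X$. This has probability between $1/(144g)$ and $1/(36g)$. Call an eligible $s\ge m/2$ a \textit{target} if no integer in $(s-g,s)$ is eligible. By pairwise independence the expected number of targets is $\Omega(m/g)$, and we fix $\theta,\beta$ attaining this.

Let $s$ be a target, and let $s_0$ be the previous target, or $0$ if there is none. Then $s-s_0\ge g$. The middle third of $(s_0,s)$ contains at least $g/(6\omega)$ elements of $\cZ$, and each can make at least $g/6$ unit steps in either direction without leaving $(s_0,s)$. Such a step changes $\Phi$ by one at $s$ and at all later targets. It does not change $\Phi$ at earlier targets, or $N$ at any target. At least $X$ steps are available in each direction. So, treating the targets in order, we can achieve $\Phi'(s)-\Phi(s)=\xi(s)$ at all of them.

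Let $\varphi(i)$ be the residue of $\theta i$. For the $\Omega(m^2/g)$ pairs whose sum is a target, the left side of \eqref{eq:bend} is congruent to $\beta$ and lies in $[-J,7J]$. It therefore takes $O(1)$ values, and we let $\kappa$ be the most frequent one.
\end{proof}

\subsection{The two blocks}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Theorem~\ref{thm:CS} we may assume that $k$ is large. Put $M=\lfloor\sqrt{k/27}\rfloor$, $\Lambda=(2M+1)^2$ and $m=\lfloor\gamma M\rfloor$, where $\gamma>0$ is a small constant.

Both blocks have a rail on the positive $x$-axis containing points $a_0,\ldots,a_m$, and a rail on the positive $y$-axis containing points $b_0,\ldots,b_m$. The segments $a_ib_j$ are called \textit{special}, and we write $s=i+j$. Given a special segment, a point is \textit{near} if it is on the same side of its line as the origin, and \textit{far} if it is on the other side.

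We describe the blocks in degenerate form. No point will lie in the interior of a special segment, and a segment will pass through $a_i$ or $b_j$ only if it ends there or runs along a rail. Hence a small perturbation affects only those crossings of special segments that involve two points of one rail. By Lemma~\ref{lem:rail}, we can make these crossings contribute exactly $f_i+f'_j$ to $c(a_ib_j)$, for any integers $f_i,f'_j\in[4.1M^2,4.9M^2]$. A last generic perturbation then gives general position.

A block will have $B=\Theta(\sqrt k)$ points, where $B\le n/3$ if $c_0$ is small. Take a convex polygon. Replace $\lfloor n/B\rfloor$ of its vertices by tiny affine copies of the block, and use the leftover points as the other vertices. We choose each affine map so that, in the coordinates of the block, all $n'=n-B$ outside points are seen in directions between $(-2,-1)$ and $(-1,-2)$. Edges between outside points miss the block. An edge from a point $v$ of the block to an outside point can cross a special segment only if $v$ lies in the open positive quadrant before the perturbation.

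\medskip
\noindent\textbf{First block.} Use rails of ratio $\Lambda$, with $a_i=(\Lambda^i,0)$ and $b_j=(0,\Lambda^{-j})$. For each $\zeta$ in a multiset $\cZ'$ of $m$ half-integers in $(0,m)$, add a point very far away in the direction $(\Lambda^\zeta,-1)$. The outside points cause no crossings with special segments.

The edges between the two rails contribute $(R+i)(R+j)+(R-i)(R-j)=2R^2+s^2-i^2-j^2$ to $c(a_ib_j)$. The edge from the point for $\zeta$ to $(0,\Lambda^{-l})$ meets the $x$-axis close to $\Lambda^{\zeta-l}$. It crosses $a_ib_j$ exactly when $l$ is strictly between $j$ and $\zeta-i$. So this point contributes
\[|s-\zeta|-\tfrac12=2\max\{s-\zeta,0\}-(s-\zeta+\tfrac12).\]
No other edges cross $a_ib_j$.

Let $\cZ$ be the set of all half-integers in $(0,m)$, and let $E(s)=s^2+2\Phi(s)=2s^2$. We obtain, with the plus sign,
\begin{equation}\label{eq:block}
c(a_ib_j)=2R^2+f_i+f'_j+F(i)+F'(j)\pm\big(E(s)+2\Phi'(s)-2\Phi(s)\big).
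\end{equation}
Here $F$ and $F'$ are integer functions of size $O(m^2)$ that do not depend on the $f_i$ and $f'_j$. Lemma~\ref{lem:bend} applies with $\omega=1$ and $J=2m^2$, so that $g=\Theta(m^{2/3})$.

\medskip
\noindent\textbf{Second block.} We use this block only when $k\ge C_0n$ for a large constant $C_0$, so that $m^2\ge500n$. Let $\delta>0$ be sufficiently small, and put $h=\lceil41m^2/n\rceil$. If $c_0$ is small, then $h\le m/4$. The first rail has ratio $\Lambda$, with $a_i=(1+\delta^2\Lambda^i,0)$. The second has ratio $\sqrt\Lambda$, and its point of index $l$ is $(0,1-\delta\Lambda^{l/2})$; we let $b_j$ be the point of index $-2j$. Add the points
\[u_\zeta=(1-\delta\Lambda^\zeta,\ \delta\Lambda^\zeta)\quad(\zeta\in\cZ'),\qquad v_t=(2,\ -1+\delta\Lambda^{-t-1/4})\quad(t=-m,\ldots,m),\]
where $\cZ'$ is a multiset of $h$ half-integers in $(0,m+1)$.

Expanding in $\delta$ shows that $u_\zeta$ is near exactly when $\zeta<s$. Put $x=i+2j+N'(s)$. The closed positive quadrant contains $2R+x$ near points and $2R+h-x$ far points. Apart from $f_i+f'_j$, the contributions to $c(a_ib_j)$ are as follows.
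\begin{itemize}
\item Edges within the quadrant, other than those within one rail, contribute
\[(2R+x)(2R+h-x)-(R^2-i^2)-(R^2-4j^2).\]
\item The edge $v_tu_\zeta$ meets the $x$-axis at $1+(1+o(1))\delta^2\Lambda^{\zeta-t-1/4}$, which is near exactly when $\zeta<i+t$. Since $\Phi'(s)=\sum_{y\le s}N'(y)-N'(s)/2$, these edges contribute
\[\sum_t|N'(s)-N'(i+t)|=2jN'(s)-2\Phi'(s)+\sum_tN'(i+t).\]
\item An edge from $v_t$ to the second rail meets the $x$-axis at distance of order $\delta$ from $(1,0)$. It crosses $a_ib_j$ exactly when its end on the rail is strictly between $b_j$ and $(0,1-\delta\Lambda^{-t-1/4})$. These edges contribute a function of $j$ of size $O(m^2)$.
\item Each far point $u_\zeta$ sends $n'$ edges across $a_ib_j$ to the outside points. This contributes $n'(h-N'(s))$.
\end{itemize}
Define
\[E(s)=\big(n'-h+2s+N(s)\big)N(s)+2s^2+2\Phi(s)-10ms .\]
Adding up the contributions and using $nh=O(m^2)$, we get \eqref{eq:block} with the minus sign, for every $s$ with $N'(s)=N(s)$.

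We choose $\cZ$ greedily: for $s=1,\ldots,m$, include $s-\frac12$ if and only if $E(s-1)<0$. As long as $N\le m/4$, the increment $E(s)-E(s-1)$ lies in $[n/2,2n]$ when $s-\frac12$ is included, and in $[-10m,-5m]$ when it is not. Hence $-10m\le E\le2n$, and consecutive elements of $\cZ$ are at distance between $n/(40m)$ and $n/m$. In particular at most $h\le m/4$ elements are ever included. We pad $\cZ$ to size $h$ with copies of $m+\frac12$. Lemma~\ref{lem:bend} now applies with $\omega=2n/m$ and $J=2n$, so that $g=\Theta((n^2/m)^{1/3})$.

\medskip
\noindent\textbf{Choice of $f_i$ and $f'_j$.} In either block, take $\cZ',\varphi,\kappa$ from Lemma~\ref{lem:bend}. With the sign as in \eqref{eq:block}, put $K=k-2R^2\mp\kappa$ and
\[f_i=\lfloor K/2\rfloor-F(i)\pm\varphi(i),\qquad f'_j=\lceil K/2\rceil-F'(j)\pm\varphi(j).\]
These numbers are $4.5M^2+O(m^2+M)$, so they are admissible when $\gamma$ is small. By \eqref{eq:bend} and \eqref{eq:block}, each block has $\Omega(m^2/g)$ edges with exactly $k$ crossings. There are $\Omega(n/m)$ blocks, so $e_k=\Omega(nm/g)$. This is $\Omega(nk^{1/6})$ for the first block and $\Omega(n^{1/3}k^{2/3})$ for the second. For $k<C_0n$ the first of these bounds implies the second.

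For the last assertion, take instead $\cZ'=\cZ$, $\varphi=0$ and $K=k+J-2R^2$. Then all special segments with $s\le m$ have between $k$ and $k+2J$ crossings, and the drawing has $\Omega(nm)$ of them. We have $J=O(k)$ in the first block and $J=O(n)$ in the second.
\end{proof}

\section{Matching bounds for $k\le n/3$}\label{sec:small}

\begin{theorem}\label{thm:small}
For $n\ge4$ and $1\le k\le n/3$, we have $\mx e_k(K_n)=\Theta(nk^{1/6})$.
\end{theorem}

For $z\in P$, let $G_z$ be the set of edges with exactly $k$ crossings that are neither incident to $z$ nor crossed by an edge incident to $z$. Seen from $z$, no vertex is hidden behind such an edge. This gives a quadrangle inequality, which we turn into an incidence bound. Pach and Tardos~\cite{PTa} used a closely related idea for unit distances.

\begin{lemma}\label{lem:terrain}
Any set $X$ of $m$ vertices spans $O(m^{4/3})$ edges of $G_z$.
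\end{lemma}

\begin{proof}
It suffices to prove the bound for the edges that cross a given generic ray from $z$. Indeed, after deleting the edges that cross one ray, we can halve $X$ by a second ray and recurse on the two sectors; the resulting series is geometric.

Let $G$ be the set of these edges, and let $\phi\in(-\pi,\pi)$ be the angle at $z$ measured from the ray. Each $ab\in G$ has $\phi(a)<0<\phi(b)$. Let $[\phi_0,\phi_1]$ be the range of angles covered by $G$. Join the points of $P\setminus\{z\}$ in this range, in angular order, by a polygonal path $\Pi$. At most one edge of $G$ is a segment of $\Pi$, and we discard it. Let $U$ be the open region that lies beyond $\Pi$ within the sector $\phi_0<\phi<\phi_1$. For $ab\in G$, all vertices angularly between $a$ and $b$ lie inside the triangle $zab$. So the interior of $ab$ lies in $U$, and it cuts off the part of $\Pi$ between $a$ and $b$.

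A \textit{chord} is a component of the intersection of an edge of $\mathcal D$ with $U$. Let $\alpha<\beta$ be the angles of its ends, where an end that is not on $\Pi$ gets the angle $-\infty$ or $+\infty$ according to the boundary ray that contains it. As $U$ is simply connected, the chord crosses $ab\in G$ exactly when
\[\alpha<\phi(a)<\beta<\phi(b)\qquad\text{or}\qquad\phi(a)<\alpha<\phi(b)<\beta.\]
If $\beta\le0$ or $\alpha\ge0$, this condition involves only one of $a$ and $b$. Otherwise it says that $(\phi(a)-\alpha)(\phi(b)-\beta)>0$.

List the ends of the edges of $G$ with negative angle as $a_1,a_2,\ldots$, and those with positive angle as $b_1,b_2,\ldots$, both in increasing order of $\phi$. For all $i,j$, let $A(i,j)$ be the number of chords that satisfy the condition for $(a_i,b_j)$, minus $k$. Thus $A(i,j)=0$ whenever $a_ib_j\in G$. For $j<j'$, the difference $D(i)=A(i,j')-A(i,j)$ is nondecreasing in $i$, because this holds for the contribution of each chord. If $a_ib_{j'}\in G$ and $i>1$, then the chord $a_ib_{j'}$ itself shows that $D(i-1)<D(i)$.

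Now add $j/(m+1)$ to $A(i,j)$ whenever $a_ib_j\notin G$. Nonzero values of $D$ keep their signs. A zero value becomes positive unless $a_ib_{j'}\in G$, in which case it was the first nonnegative value. So the new sequence $D$ is first negative, then zero at most once, and then positive. For each $j$, join the points $(i,A(i,j))$ by a polygonal curve. Any two of these curves share at most one point, and the $j$th curve passes through $(i,0)$ whenever $a_ib_j\in G$. The lemma follows from Theorem~\ref{thm:ST}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The lower bound follows from Theorem~\ref{thm:lower}, or from Theorem~\ref{thm:CS} when $n$ is bounded. For the upper bound, assume that $n\ge12$. An edge with $k$ crossings is excluded from $G_z$ for at most $2k+2\le5n/6$ vertices $z$. Hence $|G_z|\ge e_k(\mathcal D)/6$ for some $z$. By Lemmas~\ref{lem:cover} and~\ref{lem:terrain} and H\"older's inequality,
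\[|G_z|=O\Big(\sum|X_i|^{4/3}\Big)=O\Big(\big(\textstyle\sum|X_i|\big)^{2/3}\big(\sum|X_i|^2\big)^{1/3}\Big)=O(nk^{1/6}).\qedhere\]
\end{proof}

\section{A power saving for every $k$}\label{sec:main}

\begin{theorem}\label{thm:main}
There is a constant $\epsilon>0$ such that for all $n,k\ge1$ and $1\le L\le\min\{n,k\}$,
\[\mx e_{k,L}(K_n)=O\left(n\sqrt k\left(\frac{L}{\min\{n,k\}}\right)^{2\epsilon}\right).\]
In particular, $\mx e_k(K_n)=O(nk^{1/2-\epsilon})$.
\end{theorem}

The last assertion follows from the first because $n\ge\sqrt k$ whenever $e_k>0$. Together with Theorems~\ref{thm:PT} and~\ref{thm:lower}, the theorem also answers the concentration question.

\begin{corollary}\label{cor:interval}
For $1\le k\le c_0n^2$, the least $L$ with $\mx e_{k,L}(K_n)=\Omega(n\sqrt k)$ is of order $\min\{n,k\}$. Some interval of the crossing profile of length $O(n)$ can hold $\Omega(n^2)$ edges, and no interval of length $o(n)$ can.
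\end{corollary}

For an edge $e$ and a vertex $z$, let $\sigma_e(z)$ be $1$, $0$ or $-1$ according as $z$ is above, on or below the line of $e$. The \textit{imbalance} of $e$ is $I(e)=\sum_z\sigma_e(z)$.

\begin{definition}
A set $H$ of edges is \emph{$(T,L)$-narrow} if:
\begin{itemize}
\item all edges of $H$ cross a common vertical line;
\item there is a set $W$ of at most $T$ vertices such that every vertex outside $W$ is above all lines of $H$ or below all of them;
\item $|I(e)|\ge T^2+2L$ and $|c(e)-c(f)|<L$ for all $e,f\in H$.
\end{itemize}
\end{definition}

Note that $W$ contains all ends of the edges of $H$. Theorem~\ref{thm:main} is a consequence of the next two propositions.

\begin{proposition}\label{prop:sparse}
There is a constant $\epsilon_0>0$ such that every $(T,L)$-narrow set with $T^2\ge L$ has $O\big(T^2(L/T^2)^{\epsilon_0}\big)$ edges.
\end{proposition}

\begin{proposition}\label{prop:find}
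There is a constant $C$ with the following property. Let $0<\eta\le\frac12$ and $1\le L\le\eta^C\min\{n,k\}$. If $e_{k,L}(\mathcal D)\ge\eta n\sqrt k$, then $\mathcal D$ has a $(T,L)$-narrow set $H$ with $T^2\ge\eta^C\min\{n,k\}$ and $|H|\ge\eta^CT^2$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=\min\{\frac12,e_{k,L}(\mathcal D)/(n\sqrt k)\}$ and $\tau=L/\min\{n,k\}$. Either $\eta^C<\tau$, or the two propositions give $\eta^C=O((\tau/\eta^C)^{\epsilon_0})$. In both cases $\eta=O(\tau^{2\epsilon})$ for a constant $\epsilon>0$. By Theorem~\ref{thm:PT}, $e_{k,L}(\mathcal D)=O(\eta n\sqrt k)$.
\end{proof}

In Subsections~\ref{sec:cycles}--\ref{sec:count} we fix a $(T,L)$-narrow set $H$ and prove Proposition~\ref{prop:sparse}. The letter $a$ always denotes a left end of an edge of $H$, and $b$ a right end. Reflection in a vertical line exchanges their roles.

\subsection{Cycles of length four}\label{sec:cycles}

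Let $a,a'$ be separated from $b,b'$ by a vertical line. These four points form a \textit{rectangle} if they are the vertices of a convex quadrilateral with lower side $ab$, upper side $a'b'$, and diagonals $ab'$ and $a'b$. The diagonals cut off a triangle $D$ with base $ab$ and a triangle $D'$ with base $a'b'$. For any $4$-cycle of $H$, put
\[\Delta=c(ab')+c(a'b)-c(ab)-c(a'b'),\qquad\text{so that }|\Delta|<2L.\]

\begin{lemma}\label{lem:integral}
Every $4$-cycle of $H$ is a rectangle, after renaming its vertices. The interiors of its triangles $D$ and $D'$ contain the same number of vertices.
\end{lemma}

\begin{proof}
Let $w(u)$ be the winding number of the closed polygon $a\to b\to a'\to b'\to a$ around $u$. If $u$ is a vertex of the polygon, use the value just outside the angle, smaller than $\pi$, formed by its two sides. Vertices outside $W$ have $w=0$.

Let $z\notin W$ be above all lines of $H$. An edge traversed from $u$ to $z$ can cross sides of the polygon only upwards. Crossing $ab$ or $a'b'$ upwards raises the winding number by one, and crossing $ab'$ or $a'b$ lowers it by one. So $uz$ contributes exactly $w(u)$ to $\Delta$. If $z$ is below all lines, it contributes $-w(u)$. Each edge within $W$ contributes at most $2$ in absolute value. Hence
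\[\Big|\Delta-I_0\sum_{u\in W}w(u)\Big|\le T^2-T,\]
where $I_0$ is the number of vertices outside $W$ that are above, minus the number that are below. Since $|I_0|\ge T^2+2L-T$ and $|\Delta|<2L$, the integer $\sum w(u)$ must be zero.

If the four points are not in convex position, the polygon is simple. Then all nonzero values of $w$ have the same sign, and $w\ne0$ at the reflex vertex, which is impossible. So the points form a rectangle, and $w$ is $1$ inside $D$, $-1$ inside $D'$, and $0$ at all other vertices.
\end{proof}

Write $a\prec a'$ if $a'$ is above the line $ab$ for a common neighbor $b$. By the lemma, the choice of $b$ does not matter. Thus $\prec$ linearly orders the common neighbors of any nonempty set of right ends. We define $b\prec b'$ in the same way.

For edges $e,f\in H$ with a common end $v$, let $d(e,f)=|r_v(e)-r_v(f)|$, where $r_v(e)$ is the rank of $e$ by slope among all edges of $\mathcal D$ at $v$. For $e\ne f$, the number $d(e,f)-1$ counts the vertices that are above one of the two lines and below the other. Let $\bar d(e,f)$ count those among them that are \textit{behind} $v$, that is, on the side of the vertical line through $v$ opposite to $e$ and $f$. In a rectangle, $d_v$ and $\bar d_v$ denote these quantities for the two edges at $v$.

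Given a rectangle in $H$, give every other vertex its \textit{pattern} of signs with respect to the lines $(ab,a'b,ab',a'b')$. The patterns ${-}{+}{+}{*}$ and ${*}{-}{-}{+}$ cannot occur, since such a point would be left of a left end and right of a right end. The following table names the numbers of vertices with the remaining nonconstant patterns.
\begin{center}
\begin{tabular}{c|c|l}
pattern & number & location\\\hline
${+}{-}{-}{-}$, \ ${+}{+}{+}{-}$ & $t$, \ $t$ & inside $D$, inside $D'$\\
${+}{-}{+}{-}$, \ ${+}{+}{-}{-}$ & $p-t-1$, \ $q-t-1$ & between the lines $ab$ and $a'b'$\\
${-}{-}{+}{+}$, \ ${-}{+}{-}{+}$ & $z_1$, \ $z_2$ & behind both $a,a'$; behind both $b,b'$\\
${-}{-}{+}{-}$, \ ${+}{-}{+}{+}$ & $y_a$, \ $y_{a'}$ & behind $a$; behind $a'$\\
${-}{+}{-}{-}$, \ ${+}{+}{-}{+}$ & $y_b$, \ $y_{b'}$ & behind $b$; behind $b'$
\end{tabular}
\end{center}
This defines $p,q>t$. The region below $ab$ and above $a'b'$ is convex and misses the separating vertical line, so $z_1=0$ or $z_2=0$. From the table,
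\begin{equation}\label{eq:table}
d_b=p+z_2+y_b+y_{a'},\qquad \bar d_b=z_2+y_b,\qquad d_{a'}=q+z_1+y_b+y_{a'}.
\end{equation}
With the mirror images of these identities, we get
\begin{equation}\label{eq:closed}
d_{a'}-d_b=d_a-d_{b'}=q-p+z_1-z_2 .
\end{equation}

\begin{lemma}\label{lem:rect}
Consider a rectangle in $H$, and let $\lambda>0$.
\begin{enumerate}
\item[(i)] We have $d_b\le2\bar d_b+d_{a'}+L/q$ and $d_a\le2\bar d_a+d_{b'}+L/p$.
\item[(ii)] Let $a\prec a''\prec a'$ be a common neighbor of $b,b'$, and let $b\prec b''\prec b'$ be a common neighbor of $a,a'$. Suppose that $\bar d(ab,a''b)$, $\bar d(a''b',a'b')$, $\bar d(ab,ab'')$ and $\bar d(a'b'',a'b')$ are at least $\lambda$. Suppose also that the rectangles on $a,a'',b,b'$ and on $a,a',b,b''$ have $p,q\ge4L/\lambda$. Then $|d_{a'}-d_b|>\lambda/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We bound the contribution of each edge to $\Delta$ from below. Give weight $-1$ to a crossing with the base of $D$, and weight $+1$ to a crossing with one of its other sides. An edge with no end or two ends inside $D$ has nonnegative weight. An edge from a point inside $D$ to a point $z$ not inside has weight at least $\sigma_{ab}(z)$. The same holds for $D'$, with $-\sigma_{a'b'}(z)$. We call these the \textit{basic estimates}. Since $I(ab)-I(a'b')=2(p+q-z_1-z_2)$, they add up to
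\[t(I(ab)-t)+t(-I(a'b')-t)=2t(p+q-t-z_1-z_2).\]

The closed region above $ab$ and below $a'b'$ is convex, and it meets the line of each diagonal in exactly that diagonal. So an edge joining $a'$ or a point of pattern ${+}{-}{+}{-}$ to $b$ or a point of pattern ${+}{+}{-}{-}$ crosses $ab'$. Likewise, with $a,b'$ in place of $a',b$, such an edge crosses $a'b$. None of these edges crosses $ab$ or $a'b'$, and their basic estimates are zero. They add $2(p-t)(q-t)$, and so
\begin{equation}\label{eq:quad}
2L>\Delta\ge2pq-2t(z_1+z_2).
\end{equation}
As $t<q$, this gives $p\le z_1+z_2+L/q$. Substituting in \eqref{eq:table} proves the first inequality in (i), and the second is its mirror image.

For (ii), we may assume by symmetry that $z_2=0$. Let $t''$ and $p''$ be the parameters of the smaller rectangle on $a,a'',b,b'$. Two further families of edges exceed their basic estimates by at least one.
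\begin{itemize}
\item Let $u$ be inside $D$ and above $a''b$; there are at least $t-t''$ such points. Let $z$ be counted by $\bar d(ab,a''b)$, so that $z$ is below $ab$ and above $a''b$. The edge $uz$ stays above the line $a''b$, so it misses the segment $ab$. Its weight for $D$ is $+1$, whereas the basic estimate is $-1$.
\item Let $u$ be $a''$, or one of the $p''-1$ points with pattern ${+}{*}{+}{-}$ in the smaller rectangle. It has pattern ${+}{*}{+}{-}$ in the large one as well. Let $z$ be counted by $\bar d(a''b',a'b')$. Since $z_2=0$, it has pattern ${+}{+}{-}{+}$. The interior of $uz$ stays above the line $ab$ and below the line $a''b'$. So $uz$ crosses the diagonal $ab'$, and crosses neither $ab$ nor $a'b'$. It contributes at least $1$, whereas its basic estimate is at most $0$.
\end{itemize}
These families contain at least $\lambda\max\{t,p''\}\ge2L+\lambda t/2$ edges, none of which was used in the improvement leading to \eqref{eq:quad}. Therefore $2tz_1>2pq+\lambda t/2$. It follows that $t>0$ and $z_1>p+\lambda/4$, and \eqref{eq:closed} completes the proof.
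\end{proof}

\subsection{Complete bipartite subgraphs are clustered}

Let $m$ be a large constant, to be fixed later, and let $s=100m^2$. Consider vertices $a_1\prec\cdots\prec a_s$ and $b_1\prec\cdots\prec b_s$ with all $a_ib_j\in H$. We view $a_ib_j$ as the entry $(i,j)$ of an array, in which $a_i$ is a \textit{column} and $b_j$ is a \textit{row}. The \textit{length} of a set of entries in one row or column is their diameter with respect to $d$. A \textit{step} consists of two consecutive entries of a row or column, and a \textit{stretch} consists of $m+1$ consecutive entries.

If the entries were evenly spread over a length $x$, a stretch would have length about $x/m$. The next lemma shows that many stretches are much shorter.

\begin{lemma}\label{lem:cluster}
Suppose that all rows and columns have length at most $2x$. Put $\lambda=200x/s$, and suppose that all rectangles in the array have $p,q\ge4L/\lambda$. Then, possibly after exchanging rows and columns, there is an $i$ with the following property. The stretch from $a_i$ to $a_{i+m}$ has length at most $8x/m^2$ in at least $0.1s$ rows, and at most $20x/m$ in at least $0.99s$ rows.
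\end{lemma}

\begin{proof}
Call a stretch \textit{short} if its length is at most $4\lambda=8x/m^2$. The \textit{companion} of a row stretch ending at $(i,j)$ is the step from $(i,j)$ to $(i,j+1)$. The companion of a column stretch ending at $(i,j)$ is the step from $(i,j)$ to $(i+1,j)$. If a stretch is not short and its companion has length at most $\lambda$, then Lemma~\ref{lem:rect}(i) shows that $\bar d\ge\lambda$ for the two ends of the stretch.

An entry $(i,j)$ with $m<i,j\le s-m$ is an end of four stretches. Call it \textit{open} if none of them is short and all four companions have length at most $\lambda$. We claim that at most $s^2/100$ entries are open.

By \eqref{eq:closed}, there is a function $\rho$ on the entries that increases with $j$, decreases with $i$, and changes along every step by the length of that step. Its values lie in an interval of length $4x$, which we cover by at most $s/10$ intervals of length $\lambda/4$. Let $(i,j)$ and $(i',j')$ be open entries whose values lie in the same interval. If they share a row or a column, they are fewer than $m$ steps apart. Moreover, we cannot have both $i'\ge i+2m$ and $|j'-j|\ge2m$. If $j'<j$, this follows from the monotonicity of $\rho$. If $j'>j$, it follows from Lemma~\ref{lem:rect}(ii) with $a''=a_{i+m}$ and $b''=b_{j+m}$, because $\rho(i',j')-\rho(i,j)=d_{a'}-d_b$. So the open entries with values in one interval lie in $4m$ rows and $4m$ columns, each containing at most $m$ of them. This gives at most $8m^2\cdot s/10\le s^2/100$ open entries, as claimed.

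At most $s^2/50$ steps are longer than $\lambda$, and each is a companion for at most two entries. At most $4ms$ entries are too close to the border. Hence at least $0.9s^2$ entries are ends of short stretches. By symmetry, we may assume that there are at least $s^2/5$ short row stretches. Then at least $s/10$ values of $i$ have the property that the stretch from $a_i$ to $a_{i+m}$ is short in at least $s/10$ rows. The total length of all row stretches is at most $2xms$, so for one of these $i$ the total over all rows is at most $20mx$. For this $i$, at most $s/100$ rows have length greater than $2000mx/s=20x/m$.
\end{proof}

\subsection{Narrow sets are sparse}\label{sec:count}

We now count copies of $K_{s,s}$ at all scales. Such counts serve as a measure of density, as with the grid norms of Kelley, Lovett and Meka~\cite{KLM}.

For $x\ge1$, an \textit{$x$-window} at a vertex $v$ is a pair $(v,[hx,(h+2)x))$ with $h\in\mathbb Z$. It \textit{contains} the edges $e\in H$ at $v$ for which $r_v(e)$ lies in the interval. A window contains at most $3x$ edges. Each edge at $v$ lies in exactly two $x$-windows at $v$, and any set of edges at $v$ of length at most $x$ lies in a common one.

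Form a bipartite graph whose \textit{rows} are the $x$-windows at right ends and whose \textit{columns} are the $y$-windows at left ends. A row and a column are adjacent if they contain a common edge. An \textit{$(x,y)$-grid} is a pair $(\mathbf a,\mathbf b)$, consisting of an $s$-tuple of columns and an $s$-tuple of rows that are completely adjacent; repetitions are allowed. Let $\Gamma(x,y)^s$ be the number of $(x,y)$-grids. Then
\begin{equation}\label{eq:trivial}
\Gamma(x,x)^s\le4|H|(6x)^{2s-2}.
\end{equation}
Let $X(\mathbf b)$ be the set of columns adjacent to all rows of $\mathbf b$, so that $\Gamma(x,y)^s=\sum_{\mathbf b}|X(\mathbf b)|^s$. We order $X(\mathbf b)$ by $\prec$. Each vertex occurs in it at most twice, and we break these ties arbitrarily. In every row of $\mathbf b$, the ranks are monotone along this order.

\begin{lemma}\label{lem:holder}
Let $x_1,\ldots,x_s\ge1$ take at most three distinct values. Suppose that for each $\mathbf b$ we are given a set $Y(\mathbf b)\subseteq X(\mathbf b)$. Suppose also that, after some permutation of the rows of $\mathbf b$, the edges from the $j$th row to $Y(\mathbf b)$ lie in a common $x_j$-window for every $j$. Then
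\[\sum_{\mathbf b}|Y(\mathbf b)|^s\le6^s\prod_{j=1}^s\Gamma(x_j,y).\]
\end{lemma}

\begin{proof}
The left side counts the grids with $\mathbf a\in Y(\mathbf b)^s$. There are at most $3^s$ ways to assign the scales $x_j$ to the positions in $\mathbf b$, and we fix one. Replacing each row by the window provided by the hypothesis is a map that is at most $2^s$-to-one. Let $n_j(\mathbf a)$ be the number of $x_j$-windows adjacent to all columns of $\mathbf a$. By H\"older's inequality, the number of images is at most $\sum_{\mathbf a}\prod_jn_j(\mathbf a)\le\prod_j\big(\sum_{\mathbf a}n_j(\mathbf a)^s\big)^{1/s}=\prod_j\Gamma(x_j,y)$.
\end{proof}

For the rest of this subsection, $C_1,C_2,\ldots$ are constants that do not depend on $m$.

\begin{lemma}\label{lem:generic}
For $1\le x'\le x$, we have $\Gamma(x,y)\le C_1(x/x')^{1.02}\,\Gamma(x',y)$. The same holds for the second variable.
\end{lemma}

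\begin{proof}
Put $K=400x/x'$. Given $\mathbf b$ with $X=X(\mathbf b)\neq\emptyset$, consider the intervals of $\lceil|X|/K\rceil$ consecutive elements of $X$. There are at least $|X|/2$ of them, and each pair of consecutive elements lies in fewer than $|X|/K$. So for one of them, $Y(\mathbf b)$, the lengths in the $s$ rows add up to at most $4sx/K=sx'/100$. It has length at most $x'$ in at least $0.99s$ rows. Lemma~\ref{lem:holder} gives $\Gamma(x,y)\le6K\,\Gamma(x',y)^{0.99}\,\Gamma(x,y)^{0.01}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
We show that if $m$ is large enough, and $A$ is large enough in terms of $m$, then
\begin{equation}\label{eq:induct}
\Gamma(x,x)\le\Psi(x):=A\,(|H|L^{s-1})^{1/s}\,(x/\sqrt L)^{1.95}\qquad\text{for all }x\ge\sqrt L .
\end{equation}
For $x\le s\sqrt L$ this follows from \eqref{eq:trivial}. Let $x>s\sqrt L$, and assume that \eqref{eq:induct} holds on $[\sqrt L,x/2]$. This range contains $x_1=8x/m^2$ and $x_2=20x/m$.

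Call an interval of $X(\mathbf b)$ \textit{tight} if it has length at most $x_1$ in at least $0.1s$ rows, and at most $x_2$ in at least $0.99s$ rows. Let $Y(\mathbf b)$ be a largest tight interval. Call an $(x,x)$-grid \textit{column-crowded} if two of its columns are at most $4\sqrt L$ positions apart in $X(\mathbf b)$, or if $m+1$ of its columns lie in a tight interval. Define \textit{row-crowded} symmetrically.

Every grid is crowded in one of the two senses. Indeed, suppose that no two columns and no two rows are within $4\sqrt L$ positions. Then the underlying vertices are distinct. A common neighbor lying between two columns has pattern ${+}{-}{+}{-}$ in every rectangle they form, and similarly for rows. So all rectangles have $p,q\ge\sqrt L\ge4L/\lambda$, where $\lambda=200x/s$, and Lemma~\ref{lem:cluster} applies. By symmetry, we may assume that at least half of all grids are column-crowded.

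Fix $\mathbf b$ with $|X(\mathbf b)|\ge40s^2\sqrt L$ and $|Y(\mathbf b)|\le|X(\mathbf b)|/(600m)$. A uniformly random $\mathbf a\in X(\mathbf b)^s$ gives a column-crowded grid with probability at most
\[\binom s2\frac{9\sqrt L}{|X(\mathbf b)|}+s\binom sm(600m)^{-m}\le\frac18+s\left(\frac e6\right)^m\le\frac14 .\]
So one of the following two alternatives holds for at least an eighth of all grids.

\medskip
\noindent\textbf{Case 1.} $|X(\mathbf b)|<40s^2\sqrt L$. Choosing an adjacent pair, then the other rows, and then the other columns, we get $\Gamma(x,x)^s\le32|H|(6x)^{s-1}(40s^2\sqrt L)^{s-1}$. This implies \eqref{eq:induct} if $A$ is large.

\medskip
\noindent\textbf{Case 2.} $|Y(\mathbf b)|>|X(\mathbf b)|/(600m)$. Then $\Gamma(x,x)^s\le8(600m)^s\sum_{\mathbf b}|Y(\mathbf b)|^s$, and Lemma~\ref{lem:holder} gives
\[\Gamma(x,x)^{0.99}\le C_2\,m\,\Gamma(x_1,x)^{0.1}\,\Gamma(x_2,x)^{0.89}.\]
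By Lemma~\ref{lem:generic} and the induction hypothesis, $\Gamma(x_i,x)\le C_1(x_i/x)^{0.93}\Psi(x)$ for $i=1,2$. Hence
\[\Gamma(x,x)^{0.99}\le C_3\,m^{1-0.93(0.2+0.89)}\,\Psi(x)^{0.99}=C_3\,m^{-0.0137}\,\Psi(x)^{0.99}.\]
Fixing $m$ large enough completes the induction.

\medskip
Finally, take $x=T$. All edges of $H$ at a given vertex lie in one $T$-window, and $H$ has at most $T$ vertices. By \eqref{eq:KST}, $\Gamma(T,T)^s\ge(|H|/T^2)^{s^2}T^{2s}$. Comparing this with \eqref{eq:induct} and using $|H|\le T^2$, we get
\[(|H|/T^2)^{s^2}\le A^s(T/\sqrt L)^{2-0.05s}\le A^sL/T^2 .\]
So we can take $\epsilon_0=1/s^2$.
\end{proof}

\subsection{Finding a narrow set}

A \textit{frame} consists of points $a_1,\ldots,a_5$ to the left of a vertical line and points $b_1,\ldots,b_5$ to its right, with two properties. First, $a_i,a_{i'},b_j,b_{j'}$ form a rectangle with lower side $a_ib_j$ whenever $i<i'$ and $j<j'$. Second, both sequences have monotone $x$-coordinates. Its \textit{edges} are the $25$ segments $a_ib_j$. The two halves of a frame are mutually avoiding in the sense of~\cite{Aetal}.

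There is a constant $t_0$ such that every copy of $K_{t_0,t_0}$ in $\mathcal D$ contains a frame. To see this, separate half of one class from half of the other by a vertical line, and keep only a large constant number of right points. By repeated use of the Erd\H os--Szekeres theorem on monotone subsequences, choose nine left points which, listed by $x$-coordinate, appear in monotone angular order from each right point. Keep the half of the right points that agree on the direction. In the same way, choose five of these that appear in monotone order from each of the nine left points, and keep five left points that agree on the direction.

The \textit{outer part} $F$ of a frame is the tuple of its eight points other than $a_3,b_3$. A vertex $z\notin F$ is \textit{blocked} if an edge from $z$ to $F$ crosses one of the $16$ edges of the frame within $F$.

\begin{lemma}\label{lem:frame}
The unblocked vertices outside $F$ are all above the four lines $a_ib_j$ with $i,j\in\{2,4\}$, or they are all below these lines.
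\end{lemma}

\begin{proof}
Write $a,a',b,b'$ for $a_2,a_4,b_2,b_4$, and let $z$ be unblocked. Suppose that $z$ has a nonconstant pattern. As in the table of Subsection~\ref{sec:cycles}, there are two possibilities.

If $z$ is above $ab$ and below $a'b'$, then one of $za'$ and $zb$ crosses the diagonal $ab'$, a contradiction. Otherwise $z$ is behind one of the four points and between the two lines through it. Say that $z$ is to the right of $b_j$, below $a_2b_j$ and above $a_4b_j$, where $j\in\{2,4\}$. If $a_1$ is to the left of $a_2$, then $za_2$ crosses $a_1b_j$. If not, then $a_5$ is to the left of $a_4$, and $za_4$ crosses $a_5b_j$. This is again a contradiction.

So $z$ is above all four lines or below all four. If it is above, then $za$ and $zb$ meet the line $a'b'$ to the left of $a'$ and to the right of $b'$, respectively. Hence $a'$ and $b'$ lie inside the triangle $zab$, and the angles of the quadrilateral at $a$ and $b$ add up to less than $\pi$. If $z$ is below, the same holds for the angles at $a'$ and $b'$. These two conclusions are incompatible.
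\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:find}]
Since $\eta\le\frac12$, we absorb constant factors into powers $\eta^{O(1)}$. The exponents will not depend on $C$. As $\min\{n,k\}\ge\eta^{-C}L$, we may therefore assume that $\min\{n,k\}/L$ exceeds any of the powers $\eta^{-O(1)}$ that arise.

Let $G$ be the set of edges counted by $e_{k,L}(\mathcal D)$. By Lemma~\ref{lem:cover} and averaging, some set of $\nu\ge1$ vertices spans $\Omega(\eta(\nu^2+\nu\sqrt k))$ edges of $G$. In particular, $\nu=\Omega(\eta\sqrt k)$. By \eqref{eq:KST}, this subgraph contains $\eta^{O(1)}\nu^{2t_0}$ copies of $K_{t_0,t_0}$, since only $O(\nu^{2t_0-1})$ tuples have repetitions. Hence it contains at least $\eta^{O(1)}\nu^{10}$ frames.

For an outer part $F$ in this subgraph, let $H_F$ be the set of edges $a_3b_3$ that complete it to such a frame. At least $\eta^{O(1)}\nu^8$ outer parts have $|H_F|\ge\eta^{O(1)}\nu^2$. On the other hand, there are only $O(k\nu^7)$ pairs consisting of an outer part and a blocked vertex. Indeed, such a pair is determined by an edge of the subgraph, one of the fewer than $2k$ edges that cross it, five more vertices, and $O(1)$ choices of labels. So we can fix $F$ such that the set $S$, consisting of $F$ and its blocked vertices, satisfies
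\[|S|\le8+\eta^{-O(1)}k/\nu\le\eta^{-O(1)}\sqrt k,\qquad |H_F|\ge\eta^{O(1)}\nu^2\ge\eta^{O(1)}k .\]
All edges of $H_F$ cross a common vertical line $\ell$. Viewed as affine functions, their lines are convex combinations of the four lines in Lemma~\ref{lem:frame}. Hence the vertices outside $S$ are all above these lines or all below them. It follows that $S$ contains the ends of $H_F$, that $|S|^2\ge|H_F|\ge\eta^{O(1)}|S|^2$, and that $|I(e)|\ge n-2|S|$ for all $e\in H_F$.

Next, each value of $I$ is taken by at most $|S|$ edges of $H_F$. This is Lov\'asz's lemma~\cite{Lov}, and we recall the argument. Order $S$ by $y-\theta x$, and let $\theta$ increase. The set of the first $j+1$ points changes only when $\theta$ passes the slope of a segment with exactly $j$ points of $S$ below its line. At that moment, the right end of the segment replaces the left end. So the number of its members to the right of $\ell$ never decreases, and it increases at each such segment that crosses $\ell$.

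Consequently, at least half of the edges of $H_F$ have
\[|I(e)|\ge J:=\max\big\{n-2|S|,\ \lfloor|H_F|/(4|S|)\rfloor\big\}.\]
Considering the cases $n\ge4|S|$ and $n<4|S|$ separately, we see that $J\ge\eta^{O(1)}n$. Put $T=\min\{\sqrt{J/2},|S|\}$. Then $T^2\ge\eta^{O(1)}\min\{n,k\}$ and $T^2+2L\le J$.

Represent the line $y=\theta x+\beta$ by the point $(\theta,\beta)$, so that each vertex of $S$ corresponds to a line in this dual plane. Apply Theorem~\ref{thm:cut} to these lines with $r=2|S|/T$. Some triangle contains the dual points of a set $H\subseteq H_F$ of $\Omega(|H_F|T^2/|S|^2)\ge\eta^{O(1)}T^2$ edges with $|I(e)|\ge J$. At most $T/2$ dual lines meet its interior. At most nine others touch its boundary, since each of those contains a side or a corner, and no three dual lines are concurrent. Let $W$ be the corresponding set of at most $T$ vertices. Then $W$ shows that $H$ is $(T,L)$-narrow.
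\end{proof}

\section{Further research}\label{sec:final}

Theorem~\ref{thm:small} determines $\mx e_k(K_n)$ up to constants for $k\le n/3$. By Theorem~\ref{thm:lower}, the formula $\Theta(nk^{1/6})$ fails once $k/n^{4/3}$ is large, as long as $k\le c_0n^2$. We do not know where the transition takes place.

\begin{problem}
Is $\mx e_k(K_n)=O(nk^{1/6})$ for all $k\le n^{4/3}$?
\end{problem}

At the other end of the range, the largest possible entry of a crossing profile lies between $\Omega(n^{5/3})$ and $O(n^{2-2\epsilon})$. The exponent $5/3$ would be correct if dense parts of a drawing split into about $n$ narrow sets with $T\approx\sqrt n$, each obeying a Szemer\'edi--Trotter bound $O(T^{4/3})$. The obstacle to proving such a bound is the negative term in \eqref{eq:quad}, which prevents us from ruling out $4$-cycles in narrow sets.

\begin{problem}
Can more than $O(n^{5/3})$ edges in a rectilinear drawing of $K_n$ have the same number of crossings?
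\end{problem}

\end{document}
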